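\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\Div{\operatorname{div}}
\def\bu{{\bf u}}
\def\bn{{\bf n}}
\def\cC{\mathcal C}

\begin{document}
\title[Sharp Convergence Rates up to the Sonic State]{Sharp Far Field Convergence Rates of Potential Flows in Nozzles With an External Force, up to the Sonic State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the far field convergence rates of steady potential flows with an external force in three-dimensional nozzles, which may contain an obstacle. Let the wall approach a cylinder at the rate $x_3^{-a}$, $a>0$. First, for a regular force that need not have a limit, a uniformly subsonic flow approaches the flow in the cylinder at the same rate. This removes the loss of one order in a theorem of Ma, Wang and Xie. The sharp exponent for rough data is also found. Second, for a force with a limit, we prove a pointwise estimate for all smooth flows with Mach number at most one, with constants independent of the flow. The rate is $x_3^{-a}$ if the limit force is not zero. Otherwise it is $x_3^{-a}/(1-M_\infty+x_3^{-a/2})$, where $M_\infty$ is the Mach number at infinity. A family of flows that reaches $M_\infty=1$ shows that this is optimal.
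\\[3mm]{\bf Keywords:} Subsonic flows, Sonic limit, Nozzles, External force, Degenerate elliptic equations, Convergence rates
\end{abstract}
\maketitle

\section{Introduction and main results}

A basic question about a steady flow in a long nozzle is how fast it settles down as the wall becomes straight. We study this question for an isentropic gas under a conservative force $\nabla\phi$. The density $\rho$, the velocity $\bu$ and the pressure $p$ satisfy
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\phi,\qquad p=\frac{\tilde p(\rho)-\tilde p(1)}{\epsilon^2}.
\end{equation}
Here $\epsilon>0$ is the compressibility parameter, and $\tilde p$ is smooth on $(0,\infty)$ with $\tilde p'>0$ and $\rho\tilde p''+2\tilde p'\ge0$. The sound speed is $c=\sqrt{\tilde p'(\rho)}/\epsilon$ and the Mach number is $M=|\bu|/c$.

For an irrotational flow $\bu=\nabla\varphi$, Bernoulli's law gives the density as $\rho(\bu,\phi)$ and the momentum as $A(\bu,\phi)$, where
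\[
\rho(\xi,z)=h^{-1}\Big(\epsilon^2\big(z-\tfrac12|\xi|^2\big)\Big),\qquad A(\xi,z)=\rho(\xi,z)\xi,\qquad h(\rho)=\int_1^\rho\frac{\tilde p'(s)}{s}ds .
\]

Write $x=(x',x_3)$ and let $(r,\tau)$ be the polar coordinates of $x'$. Let $D$ be the unit disk and $\cC=D\times\mathbb R$. The fluid domain $\Omega$ is an infinitely long nozzle, possibly with a bounded obstacle removed. Only its downstream part
\[
\Omega\cap\{x_3>K\}=\{r<f(\tau,x_3),\ x_3>K\},\qquad \tfrac12<f<2,
\]
enters our estimates. We denote the wall of this part by $\Gamma$, the outer unit normal by $\bn$, and the cross section $\Omega\cap\{x_3=t\}$ by $\Sigma_t$. A \emph{flow} with mass flux $m>0$ is a solution $\bu=\nabla\varphi$ of
\begin{equation}\label{problem}
\Div A(\bu,\phi)=0\ \text{ in }\Omega,\qquad \bu\cdot\bn=0\ \text{ on }\partial\Omega,\qquad \int_{\Sigma_t}A_3(\bu,\phi)\,dx'=m .
\end{equation}
Flows in $\cC$ are defined in the same way. All force potentials are defined on $\{r\le2\}$ and take values in a compact interval $I$ with $\epsilon^2I\subset h((0,\infty))$. A flow is \emph{uniformly subsonic} if $(\bu,\phi)$ stays in a compact subset of the set where $\rho$ is defined and $M<1$. We put
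\[
U_{t,R}=U\cap\{|x_3-t|<R\}\ \text{ for } U\subset\mathbb R^3,\qquad \Pi_{t,R}=(\mathbb R/2\pi\mathbb Z)\times(t-R,t+R).
\]
Membership in a H\"older space always means that the global norm is finite.

The nozzle problem goes back to Bers \cite{Bers}. Subsonic flows below a critical mass flux were constructed in \cite{XX} in the plane, in \cite{DXY} in all dimensions, in \cite{GW} with a force, and in \cite{MX} with an obstacle. Weak subsonic-sonic flows arise as their limits \cite{XX,HWW,GW}, and regular subsonic-sonic flows in plane nozzles are studied in \cite{WX}. Convergence rates at far fields were obtained in \cite{DXX} for plane flows with vorticity, and in \cite{MW} for exterior domains and conical nozzles. For $\phi=0$, Ma and Xie \cite{MX} proved that a uniformly subsonic flow converges at the same algebraic rate as the wall.

The closest work is that of Ma, Wang and Xie \cite{MWX}. They assume that the boundary is $C^{2,\alpha}$, that $\phi$ is bounded, and that $\nabla\phi\in L^q$ for some $q>3$. For small $\epsilon$ there are then uniformly subsonic, H\"older continuous flows $\bu$ in $\Omega$ and $\bu_*$ in $\cC$ with a given mass flux; see \cite[Theorem 2]{MWX} and \cite{GW,LWX}. If
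\begin{equation}\label{oldwall}
\sum_{k=0}^2\big|x_3^k\partial_3^k(f-1)\big|\le Cx_3^{-a}
\end{equation}
with $a>1$, then \cite[Theorem 3(ii)]{MWX} states that $|\bu-\bu_*|\le Cx_3^{1-a}$. The other parts of that theorem give exponential convergence for a straight wall, and a rate without loss when $\phi$ converges algebraically to a function of $x'$. The proofs in \cite{MX,MWX} rest on uniform ellipticity, and give no control as $\sup M\to1$.

We have two aims: to decide whether the loss of one order is real, and to find the rate in the whole range $M\le1$. The first theorem concerns forces that need not converge.

\begin{theorem}\label{thm1}
Let $\bu$ and $\bu_*$ be uniformly subsonic, H\"older continuous flows in $\Omega$ and $\cC$ with the same force and mass flux. Let $a>0$.

(i) If $\nabla\phi\in C^\beta$ and $\|f-1\|_{C^{1,\beta}(\Pi_{t,1})}=O(t^{-a})$ for some $\beta\in(0,1)$, then
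\[
|\bu-\bu_*|\le Cx_3^{-a}\quad\text{in $\Omega\cap\cC$ for large $x_3$.}
\]

(ii) Let $3<q\le\infty$ and $0<\alpha<1$. If $\nabla\phi\in L^q$, $f\in C^{2,\alpha}$ and $|f-1|=O(x_3^{-a})$, then in the same region
\begin{equation}\label{rough}
|\bu-\bu_*|\le C_b\,x_3^{-b}
\end{equation}
for every $b<\vartheta a$, where $\vartheta=\min\big\{\frac{1+\alpha}{2+\alpha},\,1-\frac3q\big\}$.

(iii) For all such $a,\alpha,q$ and all $m>0$, there are a $C^{2,\alpha}$ nozzle satisfying \eqref{oldwall} and a bounded $\phi$ with $\nabla\phi\in L^q$ for which \eqref{rough} fails for every $b>\vartheta a$, whenever $1/\epsilon$ is a large integer.
\end{theorem}

We next let $\phi$ converge to a function $\bar\phi(x')$, and drop the assumption that the flow is uniformly subsonic. Suppose that $\tilde p''>0$, as for a polytropic gas. Then there is a smooth, strictly increasing function $q_{cr}$ on $I$ such that $M\le1$ exactly when $|\bu|\le q_{cr}(\phi)$; see Section \ref{sec31}. Set
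\[
q_-=\min_{\overline D}q_{cr}(\bar\phi),\qquad q_+=\max_{\overline D}q_{cr}(\bar\phi),\qquad \bar m(s)=\int_DA_3(se_3,\bar\phi)\,dx' .
\]

\begin{theorem}\label{thm2}
Let $\tilde p''>0$. Suppose that $f$, $\phi$, $\bar\phi$ are smooth and
\[
\omega(t):=\|f-1\|_{C^3(\Pi_{t,t/2})}+\|\phi-\bar\phi\|_{C^2(\Omega_{t,t/2})}\to0\quad\text{as }t\to\infty .
\]
Let $\bu$ be any flow which, for $x_3>K$, is smooth up to the wall and satisfies $M\le1$. Then there is a unique $\bar q\in(0,q_-]$ with $\bar m(\bar q)=m$. With $\kappa=q_+-\bar q$, one has
\begin{equation}\label{main}
\sup_{\Sigma_t}|\bu-\bar qe_3|\le C\frac{\omega(t)}{\kappa+\sqrt{\omega(t)}}+Ce^{-\mu t/\sqrt\kappa}\qquad\text{for }t\ge T,
\end{equation}
where $0/0=e^{-\infty}=0$. The positive constants $C,\mu,T$ depend only on $\tilde p,\epsilon,I,\bar\phi,K$. In particular, they do not depend on $m$ or on $\sup M$.
\end{theorem}

If $\bar\phi$ is not constant on $D$, as for gravity across the nozzle, then $\kappa\ge q_+-q_->0$. Thus $\omega(t)=O(t^{-a})$ gives the rate $t^{-a}$ even when the limit flow has sonic points. If $\bar\phi$ is constant, then $\kappa$ is comparable to $1-M_\infty$, and the rate passes from $t^{-a}$ to $t^{-a/2}$ as $M_\infty\to1$. The last theorem shows that this transition occurs, and that \eqref{main} describes it exactly.

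\begin{theorem}\label{thm3}
Let $\tilde p''>0$, $\phi=\bar\phi=0$, $a>0$ and $m_c=\bar m(q_{cr}(0))$. Let
\[
\Omega=\big\{r<1+(N^2+x_3^2)^{-a/2}\big\}
\]
with $N$ large. For every $m\in(0,m_c]$ there is a smooth flow with $M<1$ in $\overline\Omega$. There are $C$ and $T$ such that, for all $m\in[m_c/2,m_c]$ and $t\ge T$,
\begin{equation}\label{twosided}
\frac1C\,\frac{t^{-a}}{\kappa+t^{-a/2}}\le\sup_{\Sigma_t}|\bu-\bar qe_3|\le C\frac{t^{-a}}{\kappa+t^{-a/2}} .
\end{equation}
For $m=m_c$ one has $\kappa=0$, so this flow is sonic at infinity.
\end{theorem}

\begin{remark}
The exponent $\vartheta a$ is positive for all $a>0$, and exceeds $a-1$ when $a<\min\{2+\alpha,q/3\}$. When $a>\min\{2+\alpha,q/3\}$, Theorem \ref{thm1}(iii) shows that the rate $x_3^{1-a}$ needs more than the hypotheses stated in the arXiv version of \cite{MWX}. The proof there uses $|\bu_*\cdot\bn|\le Cx_3^{-a}$ on $\Gamma$, which fails in our examples. The examples also show that neither extra hypothesis in (i) can be omitted. The endpoint $b=\vartheta a$ is not decided here.
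\end{remark}

\begin{remark}
For smooth data, a H\"older continuous flow with $M<1$ in $\overline\Omega$ is smooth, so Theorem \ref{thm2} applies to it. Since its constants are uniform, \eqref{main} also holds almost everywhere for the weak subsonic-sonic flows obtained as almost everywhere limits of such flows. Theorem \ref{thm2} asks for the decay of more derivatives than \eqref{oldwall}, but not for faster decay of the derivatives. For a force without a limit, we do not prove an estimate that is uniform up to the sonic state.
\end{remark}

We now describe the proofs. For Theorem \ref{thm1} we map the nozzle onto the cylinder before subtracting the equations. The difference of the momenta then has zero normal component and zero flux. Hence the weighted energy method of \cite{OY,MX,MWX} produces no boundary term, which was the source of the loss. For Theorem \ref{thm2} we show that a bound $|\bu-\bar qe_3|\le S$ can be halved over an axial distance of order $\sqrt{\kappa+S}$. This is an intrinsic scaling in the sense of \cite{DiB}. The main step is a De Giorgi iteration in which the velocity is truncated away from the degenerate set, an idea familiar from very degenerate equations \cite{CF}. It works because the direction of $\bu$ stays under control at sonic points. When $\bar\phi$ is not constant and $S$ is small, we use Bernstein's method with a Hopf barrier instead.

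Section \ref{sec2} contains the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}.

\section{Convergence Rates for a General External Force}\label{sec2}

Differentiating Bernoulli's law gives
\begin{equation}\label{derivs}
A_\xi=\rho\Big({\rm Id}-\frac{\xi\otimes\xi}{c^2}\Big),\qquad A_z=\frac{\rho\xi}{c^2},\qquad \frac{\partial(c^2-|\xi|^2)}{\partial|\xi|}=-|\xi|\,\frac{\rho\tilde p''+2\tilde p'}{\tilde p'} .
\end{equation}
So for each $z$ the subsonic velocities form a ball about the origin, possibly all of $\mathbb R^3$, and $A_\xi$ is positive definite there. Fix a smooth $\chi(r)\in[0,1]$ with $\chi=0$ for $r\le1/4$ and $\chi=1$ for $r\ge1/2$. Where $f-1$ is small in $C^1$, the map
\[
\Phi(y)=\big((1+\chi(r)(f(\tau,y_3)-1))\,y',\ y_3\big)
\]
is a diffeomorphism from $\cC$ onto $\Omega$.

\subsection{A comparison estimate}

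\begin{lemma}\label{compare}
Let $R\ge3$. Let $\bu$ and $\bu_*$ be uniformly subsonic flows in $\Omega_{t,R}$ and $\cC_{t,R}$ with the same force and mass flux, and let $\bu,\bu_*,\phi\in C^\beta$. If
\[
\delta:=\|f-1\|_{C^{1,\beta}(\Pi_{t,R})}+\|\phi\circ\Phi-\phi\|_{C^\beta(\cC_{t,R})}\le\delta_0,
\]
then $\|\bu\circ\Phi-\bu_*\|_{C^\beta(\cC_{t,1})}\le C(\delta+e^{-\mu R})$. The positive constants $\delta_0,C,\mu$ depend only on $A$, $\beta$, the H\"older norms, and the compact set of subsonic states.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix of $\Phi$ and put $w=\varphi\circ\Phi-\varphi_*$, where $\bu_*=\nabla\varphi_*$. Define
\[
X=(\det J)\,J^{-1}\big(A(\bu,\phi)\circ\Phi\big)-A(\bu_*,\phi).
\]
The map $\Phi$ preserves each plane $y_3=s$. The change of variables in \eqref{problem} therefore gives
\begin{equation}\label{Xprop}
\Div X=0\ \text{ in }\cC_{t,R},\qquad X\cdot\bn=0\ \text{ on }\partial\cC,\qquad \int_DX_3(y',s)\,dy'=0 .
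\end{equation}
Since $\bu\circ\Phi=J^{-T}(\bu_*+\nabla w)$ and $\|J-{\rm Id}\|_{C^\beta}\le C\delta$, we have
\[
X=B\nabla w+F,\qquad B=\int_0^1A_\xi(\bu_*+s\nabla w,\phi)\,ds,\qquad \|F\|_{C^\beta}\le C\delta .
\]
For small $\delta_0$, the states in this integral lie in a fixed compact set of subsonic states. So $B$ is uniformly elliptic and bounded in $C^\beta$.

Let $g(y_3)$ be the mean of $w$ over $D$, and $\zeta=e^{-\mu|y_3-t|}\min\{1,(R-|y_3-t|)_+\}$. By \eqref{Xprop},
\[
\int\zeta^2X\cdot\nabla w=-2\int\zeta\zeta'(w-g)X_3 .
\]
Ellipticity and the Poincar\'e inequality on $D$ yield
\[
\int\zeta^2|\nabla w|^2\le C\int\zeta^2|F|^2+C\int\zeta|\zeta'|\big(|\nabla w|^2+|F|^2\big),
\]
with $C$ independent of $\mu\in(0,1)$. For $|y_3-t|<R-1$ we have $|\zeta'|\le\mu\zeta$. On the two remaining unit intervals, $\zeta+|\zeta'|\le Ce^{-\mu R}$ and $\nabla w$ is bounded. Fixing $\mu$ small gives $\|\nabla w\|_{L^2(\cC_{t,2})}\le C(\delta+e^{-\mu R})$. The Schauder estimate for the conormal problem \cite[Chapter 5]{Lie2} states that
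\[
\|\nabla w\|_{C^\beta(\cC_{t,1})}\le C\big(\|\nabla w\|_{L^2(\cC_{t,2})}+\|F\|_{C^\beta(\cC_{t,2})}\big).
\]
As $\|\bu\circ\Phi-\bu_*-\nabla w\|_{C^\beta}\le C\delta$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(i) and (ii)}
We may take $\beta$ so small that $\bu,\bu_*\in C^\beta$. We apply Lemma \ref{compare} with $R=t/2$. For $x\in\Sigma_t\cap\cC$ and $y=\Phi^{-1}(x)$, one has $|x-y|\le Ct^{-a}$ and
\begin{equation}\label{samepoint}
|\bu(x)-\bu_*(x)|\le C(\delta+e^{-\mu t/2})+|\bu_*(y)-\bu_*(x)| .
\end{equation}
By difference quotients, $\varphi_*$ is a $W^{2,2}_{loc}(\overline\cC)$ solution of the Neumann problem for
\[
A_\xi(\bu_*,\phi):\nabla^2\varphi_*=-A_z(\bu_*,\phi)\cdot\nabla\phi ,
\]
whose coefficients are uniformly elliptic and H\"older continuous.

In case (i), Schauder estimates show that $\bu_*$ is Lipschitz. The formula
\[
\phi(\Phi(y))-\phi(y)=(\Phi(y)-y)\cdot\int_0^1\nabla\phi\big(y+s(\Phi(y)-y)\big)ds
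\]
shows that $\delta\le Ct^{-a}$. Thus \eqref{samepoint} proves (i).

In case (ii), put $\gamma=1-3/q$. Then $\phi\in C^{0,\gamma}$, and the local $W^{2,s}$ estimates for finite $s\le q$ give $\bu_*\in C^{\gamma'}$ for all $\gamma'<\gamma$. The function $\phi\circ\Phi-\phi$ is bounded in $C^{0,\gamma}$ and is $O(t^{-a\gamma})$. Interpolation, applied to this function and to $f-1$, gives for $\beta<\gamma$
\[
\delta\le Ct^{-a\frac{1+\alpha-\beta}{2+\alpha}}+Ct^{-a(\gamma-\beta)} .
\]
Taking $\beta$ close to $0$ and $\gamma'$ close to $\gamma$ in \eqref{samepoint} proves (ii). \qed

\subsection{Proof of Theorem \ref{thm1}(iii)}
We prescribe flows in pieces of the cylinder and read off the force from Bernoulli's law. Let $q_0=m/\pi$, $\gamma=1-3/q$ and $t_k=2^k$ for $k\ge k_0$, with $k_0$ large. Let $\epsilon_k$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ that takes each value infinitely often, and put $\eta_k=\epsilon_k^2/k$. Fix $\sigma\in C_c^\infty(-1,3)$ that is odd about $1$, with $\sigma(0)=1$. The upstream part of the nozzle and the obstacle play no role.

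\emph{Case 1: $\vartheta=\frac{1+\alpha}{2+\alpha}$.} Take $\zeta\in C_c^\infty(\frac34,\frac54)$ equal to $1$ near $1$, and $N_k=\lceil t_k^{a/(2+\alpha)}\rceil$. Put $\lambda_k=1$, $x^k=(1,0,t_k)$ and
\[
f=1+\sum_kt_k^{-a}\zeta(x_3/t_k)\sin(N_k\tau),\qquad \psi_k=\eta_k\chi(r)\sin\tau\;\sigma(x_3-t_k).
\]

\emph{Case 2: $\vartheta=\gamma$.} Take $f=1-x_3^{-a}$ for large $x_3$. Put $\lambda_k=t_k^{-a}$, $x^k=(1-\lambda_k,0,t_k)$ and
\[
\psi_k=\eta_k\lambda_k^{1+\gamma}\psi\Big(\frac{x-x^k}{\lambda_k}\Big),\qquad \psi(y)=y_1\big(1-\chi(|y'|)\big)\sigma(y_3).
\]

In both cases $f\in C^{2,\alpha}$ satisfies \eqref{oldwall}, and $x^k$ lies on $\Gamma$ and in the closure of $\Omega\cap\cC$. The field ${\bf v}_k=q_0(e_3+\nabla\psi_k)$ is tangent to $\{r=1\}$ and $\{r=2\}$. Let $\varrho_k$ solve $\Div(\varrho_k{\bf v}_k)=0$ with $\varrho_k=1$ upstream. Along the streamlines,
\[
\frac{dx'}{dx_3}=\frac{\nabla'\psi_k}{1+\partial_3\psi_k},\qquad \frac{d\log\varrho_k}{dx_3}=-\frac{\Delta\psi_k}{1+\partial_3\psi_k},
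\]
where $\nabla'=(\partial_1,\partial_2)$. Both right sides are odd about the plane $x_3=t_k+\lambda_k$. So $x'$ and $\varrho_k$ are even about that plane, and $\varrho_k$ returns to $1$ downstream. Hence
\[
\phi_k=\tfrac12\big(|{\bf v}_k|^2-q_0^2\big)+\epsilon_k^{-2}h(\varrho_k)
\]
is supported within distance $C\lambda_k$ of $x^k$. In the variable $(x-x^k)/\lambda_k$, the functions ${\bf v}_k-q_0e_3$ and $\varrho_k-1$ are $O(\eta_k\lambda_k^\gamma)$ in $C^1$. Therefore $\|\phi_k\|_{L^\infty}+\|\nabla\phi_k\|_{L^q}\le C/k$. The supports are disjoint, so $\phi=q_0^2/2+\sum_k\phi_k$ is bounded and $\nabla\phi\in L^q$.

Let $1/\epsilon$ be a large integer, and consider the large $k$ with $\epsilon_k=\epsilon$. In $\cC_{t_k,t_k/4}$ we have $\rho({\bf v}_k,\phi)=\varrho_k$. So ${\bf v}_k$ is a uniformly subsonic flow there with mass flux $m$, and its H\"older norm is bounded independently of $k$. Lemma \ref{compare} with $\delta=0$ gives $|\bu_*-{\bf v}_k|(x^k)\le Ce^{-\mu t_k/4}$. At $x^k$,
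\begin{align*}
&\text{Case 1:}&& {\bf v}_k=q_0(e_3+\eta_ke_2),&& \bn\parallel e_1-t_k^{-a}N_ke_2,\\
&\text{Case 2:}&& {\bf v}_k=q_0(e_3+\eta_kt_k^{-a\gamma}e_1),&& \bn\parallel e_1-at_k^{-a-1}e_3 .
\end{align*}
Since $\bu\cdot\bn=0$, we obtain for these $k$
\[
|\bu-\bu_*|(x^k)\ge|\bu_*\cdot\bn|(x^k)\ge C^{-1}\epsilon^2k^{-1}t_k^{-\vartheta a}.
\]
As $k=\log_2t_k$, this contradicts \eqref{rough} for every $b>\vartheta a$. \qed

\section{Convergence Rates up to the Sonic State}\label{sec3}

In this section $\tilde p''>0$, the data are smooth, and $\bu$ is a smooth flow with $M\le1$. Unless stated otherwise, constants depend only on $\tilde p,\epsilon,I,\bar\phi$. We say that \emph{the data have size $\omega$ in $\Omega_{t,R}$} if
\[
\|f-1\|_{C^3(\Pi_{t,R})}+\|\phi-\bar\phi\|_{C^2(\Omega_{t,R})}\le\omega .
\]
If $\bar\phi$ is constant on $D$, we take it to be constant on $\{r\le2\}$. This changes $\omega$ by at most a fixed factor. Theorem \ref{thm2} will follow from a local estimate.

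\begin{proposition}\label{local}
There are $C,\mu,R_0>0$ with the following property. Let $R\ge R_0$, let the data have size $\omega$ in $\Omega_{t,R}$, and let $m=\bar m(\bar q)$ with $\bar q\in(0,q_-]$. Then, with $\kappa=q_+-\bar q$,
\[
\sup_{\Sigma_t}|\bu-\bar qe_3|\le C\frac{\omega}{\kappa+\sqrt\omega}+Ce^{-\mu R/\sqrt\kappa}.
\]
\end{proposition}

\subsection{Monotonicity and the limit state}\label{sec31}
The sonic density solves $\frac12\tilde p'(\rho)+h(\rho)=\epsilon^2z$. The left side has a positive derivative and exceeds $h$. It has the same limit as $h$ at $0$, because $\tilde p'(0+)>0$ forces $h(0+)=-\infty$. So for $z\in I$ the sonic density exists, and its sound speed $q_{cr}(z)$ is smooth and strictly increasing. The functions $\rho$ and $c$ are smooth and positive near the compact set
\[
\mathcal K=\{(\xi,z):\ z\in I,\ |\xi|\le q_{cr}(z)\}.
\]
By \eqref{derivs}, $1-M^2$ has a simple zero at $|\xi|=q_{cr}(z)$, and
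\begin{equation}\label{mach}
C^{-1}\big(q_{cr}(z)-|\xi|\big)\le1-M^2\le C\big(q_{cr}(z)-|\xi|\big)\quad\text{on }\mathcal K .
\end{equation}
In particular, $\bar m$ is strictly increasing on $[0,q_-]$.

\begin{lemma}\label{mono}
Let $(\xi,z)\in\mathcal K$, $0\le s\le q_{cr}(z)$, $d=\xi-se_3$ and $k=q_{cr}(z)-s$. Then
\begin{align}
|d'|^2+(k+|d|)|d|^2&\le C\big(A(\xi,z)-A(se_3,z)\big)\cdot d,\label{mono1}\\
|A_3(\xi,z)-A_3(se_3,z)|&\le C(k+|d|)|d| .\label{mono2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the scalar product in \eqref{mono1}. At $se_3$ one has $A_\xi=\rho\,{\rm diag}(1,1,1-M^2)$. Taylor's formula gives \eqref{mono2} and
\begin{equation}\label{taylor}
|d'|^2\le C(\mathcal E+|d|^3).
\end{equation}
Put $k_1=q_{cr}-|\xi|$. For $0\le\theta\le1$,
\[
q_{cr}^2-|se_3+\theta d|^2=(1-\theta)(q_{cr}^2-s^2)+\theta(q_{cr}^2-|\xi|^2)+\theta(1-\theta)|d|^2 .
\]
Since $A_\xi\ge\rho(1-M^2){\rm Id}$, integration in $\theta$ and \eqref{mach} give $(k+k_1+|d|^2)|d|^2\le C\mathcal E$. From $2sd_3=|\xi|^2-s^2-|d|^2$ and $s+k=q_{cr}$ we get $|d_3|\le C(k+k_1+|d|^2)$. Hence, for $0<\eta<1$,
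\[
|d|^3\le|d'||d|^2+C\mathcal E\le\eta|d'|^2+\eta^{-1}|d|^4+C\mathcal E\le C\eta|d|^3+C\eta^{-1}\mathcal E .
\]
A small $\eta$ gives $|d|^3\le C\mathcal E$. Together with \eqref{taylor} and $k|d|^2\le C\mathcal E$, this proves \eqref{mono1}.
\end{proof}

Let $\bar q\in(0,q_-]$, and let the data have small size $\omega$. For the rest of the section put
\begin{gather*}
w=\varphi-\bar qx_3,\qquad X=A(\bu,\phi)-A(\bar qe_3,\bar\phi),\\
k(x')=\big(q_{cr}(\bar\phi)-\bar q\big)_+,\qquad E=|\nabla'w|^2+(k+|\nabla w|)|\nabla w|^2 .
\end{gather*}
Apply Lemma \ref{mono} with $z=\phi$ and $s=\min\{\bar q,q_{cr}(\phi)\}$. Since $s=\bar q+O(\omega)$, we find
\begin{equation}\label{pointE}
E\le CX\cdot\nabla w+C\omega(|\nabla w|+\omega),\qquad |X_3|\le C(\kappa+|\nabla w|)|\nabla w|+C\omega .
\end{equation}
The field $A(\bar qe_3,\bar\phi)$ is parallel to $e_3$ and independent of $x_3$. Therefore
\begin{equation}\label{divX}
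\Div X=0,\qquad |X\cdot\bn|\le C\omega\ \text{ on }\Gamma,\qquad \int_{\Sigma_s}X_3\,dx'=m-\bar m(\bar q)+O(\omega).
\end{equation}

\begin{lemma}\label{limit}
Under the hypotheses of Theorem \ref{thm2}, $m\le\bar m(q_-)$.
\end{lemma}

\begin{proof}
Suppose that $m_1=m-\bar m(q_-)>0$, and take $\bar q=q_-$ above. Fix $R\ge1$, let $t$ be large, and put $\omega=\omega(t)$. Choose $x_0'\in\overline D$ with $q_{cr}(\bar\phi(x'_0))=q_-$. Let $g(s)=w((1-\omega)x_0',s)$, and normalize $w$ by $g(t-R)=0$. Since $M\le1$, we have $g'\le C\omega$. Also $|w-g|\le C$ and $|w|\le CR$ in $\Omega_{t,R}$. By \eqref{divX} and the divergence theorem,
\[
\int_{\Omega_{t,R}}X\cdot\nabla w\le m_1g(t+R)+C+CR^2\omega\le C+CR^2\omega .
\]
By \eqref{pointE}, $\int_{\Omega_{t,R}}|\nabla w|^3$ obeys the same bound. On each cross section, however, $m_1\le C\|\nabla w\|_{L^3(\Sigma_s)}+C\omega$. Letting $t\to\infty$ gives $Rm_1^3\le C$, which is false for large $R$.
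\end{proof}

\subsection{Energy estimate}
From now on $m=\bar m(\bar q)$. Let $S_0=2\max_Iq_{cr}$, so that $|\nabla w|\le S_0$ everywhere. For $0<S\le S_0$ put $\ell=\sqrt{\kappa+S}$. In the next three lemmas $L$ is large, and we assume
\begin{equation}\label{H}
\text{the data have size }\omega\le L^{-3}\ell^2S\text{ in }\Omega_{t,L\ell},\qquad |\nabla w|\le S\ \text{ in }\Omega_{t,L\ell}.
\end{equation}
Note that $\ell\le C$ and $\omega\le CL^{-3}S$. The goal is to show that $|\nabla w|\le S/2$ on $\Sigma_t$.

\begin{lemma}\label{energy}
If \eqref{H} holds, then $\int_{\Omega_{t,L\ell/2}}E\le C\ell^3S^2/L$.
\end{lemma}

\begin{proof}
Let $g(s)$ be the mean of $w$ over $\{r<1/2,\ x_3=s\}$, normalized by $g(t)=0$. Then $|g|\le L\ell S$ and $|w|\le CLS$. Let $\zeta(x_3)$ be the piecewise linear cutoff equal to $1$ for $|x_3-t|\le L\ell/2$ and to $0$ for $|x_3-t|\ge L\ell$. Then
\[
\int\zeta^2X\cdot\nabla w=\int_\Gamma\zeta^2w\,X\cdot\bn-2\int\zeta\zeta'gX_3-2\int\zeta\zeta'(w-g)X_3 .
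\]
By \eqref{divX}, the first two terms on the right are at most $CL^2\ell S\omega$. By \eqref{pointE}, $|X_3|\le C\ell^2S$. So the Poincar\'e inequality on the cross sections bounds the third term by $C\ell^2S(L\ell)^{-1/2}\|\zeta\nabla'w\|_{L^2}$. Now \eqref{pointE} and Young's inequality give
\[
\int\zeta^2E\le CL^2\ell S\omega+C\ell^3S^2/L\le C\ell^3S^2/L .\qedhere
\]
\end{proof}

The pointwise estimates need a boundary inequality. The field $Z=e_3+\chi(r)\partial_3f\,e_r$ is tangent to $\Gamma$, and $\|Z-e_3\|_{C^2}\le C\omega$. Let $Y=\bu-\lambda Z$ with $|\lambda|\le3S_0$. Then $Y$ is also tangent to $\Gamma$. Differentiate $\bu\cdot\bn=0$ along $Y$ and use the symmetry of $\nabla^2\varphi$. This gives
\[
Y\cdot\partial_\bn\bu=\bn\cdot\partial_Y\bu=-\bu\cdot\partial_Y\bn=-{\rm II}(Y,Y)-\lambda\,{\rm II}(Z,Y).
\]
The second fundamental form ${\rm II}$ of $\Gamma$ is $e_\tau\otimes e_\tau+O(\omega)$, and $Z\cdot e_\tau=0$. Hence
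\begin{equation}\label{bdry}
Y\cdot\partial_\bn\bu\le C\omega|Y|\quad\text{on }\Gamma .
\end{equation}

\subsection{$L^\infty$-estimate when the limit force is at most of order $S$}

\begin{lemma}\label{DG}
For each $\Lambda\ge0$ there is $L(\Lambda)$ such that the following holds. If $\|\nabla\bar\phi\|_{C^1}\le\Lambda S$ and \eqref{H} holds with $L\ge L(\Lambda)$, then $|\nabla w|\le S/2$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\Lambda$, but not on $L$.

\emph{Step 1: the differentiated equation.} Put
\[
W=\bu-\bar qZ,\qquad v=q_{cr}(\phi)-|\bu|,\qquad \mathsf A=A_\xi(\bu,\phi),\qquad \mathcal H=\sum_i\mathsf A\nabla u_i\cdot\nabla u_i .
\]
For large $L$ we have $|W-\nabla w|\le S/16$. Moreover
\[
\|\nabla\phi\|_{C^1}+|\nabla Z|+|k-\kappa|+|v-\kappa|\le CS .
\]
By \eqref{derivs} and \eqref{mach}, $\mathsf A\ge C^{-1}v\,{\rm Id}$ and $|\mathsf A-\rho\,{\rm diag}(1,1,0)|\le C\ell^2$. Writing $|\eta|_\ell^2=|\eta'|^2+\ell^2\eta_3^2$, and using $\ell^2\le v+CS$, we get
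\begin{equation}\label{aniso}
\mathsf A\eta\cdot\eta\le C|\eta|_\ell^2,\qquad |\eta|_\ell^2\le C\Big(1+\frac Sv\Big)\mathsf A\eta\cdot\eta\quad\text{if }v>0 .
\end{equation}

Differentiating \eqref{problem} gives $\Div(\mathsf A\nabla u_i+c^{-2}\partial_i\phi\,\rho\bu)=0$. At sonic states $c=q_{cr}(\phi)$. So $c^{-2}=q_{cr}(\phi)^{-2}+(1-M^2)\sigma$, where $\sigma$ is a smooth function of $(\bu,\phi)\in\mathcal K$. Since $(1-M^2)\rho\bu=\mathsf A\bu$ and $\Div(\rho\bu)=0$, we obtain
\begin{equation}\label{Weq}
\Div\big(\mathsf A(\nabla W_i+{\bf b}_i)\big)=g_i,
\end{equation}
where
\[
{\bf b}_i=\bar q\nabla Z_i+\sigma\,\partial_i\phi\,\bu,\qquad g_i=-\rho\bu\cdot\nabla\big(q_{cr}(\phi)^{-2}\partial_i\phi\big),\qquad |{\bf b}_i|+|g_i|\le CS .
\]
On $\Gamma$ one has $\mathsf A\bn=\rho\bn$, so $\mathsf A(\nabla W_i+{\bf b}_i)\cdot\bn=\rho\,\partial_\bn u_i$.

\emph{Step 2: an estimate on level sets.} Fix $\theta\in(0,1/64]$ with $\theta S_0\le\frac12\min_Iq_{cr}$. For $j\ge0$ put
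\[
s_j=\Big(\frac14-\frac{2^{-j}}8\Big)S,\qquad \delta_j=\theta2^{-j}S,\qquad r_j=\frac{1+2^{-j}}2\,\ell ,
\]
so that $s_{j+1}\ge s_j+4\delta_j$. Let $\mathfrak m$ be $\ell^{-1}$ times the sum of the volume in $\Omega$ and the area on $\Gamma$. Set
\[
G_j=\{x\in\overline\Omega:\ |x_3-t|<r_j,\ |W|>s_j\},\qquad y_j=\mathfrak m(G_j)\le C .
\]
Let $\zeta(x_3)$ be the piecewise linear cutoff equal to $1$ for $|x_3-t|\le r_{j+1}$ and to $0$ for $|x_3-t|\ge r_j$. Then $|\nabla\zeta|_\ell\le C2^j$. Let $\Psi(s)=\min\{1,(s-s_j)_+/\delta_j\}$, evaluated below at $s=|W|$. Testing \eqref{Weq} with $\zeta^2\Psi W_i$ gives
\begin{multline*}
\sum_i\int\mathsf A(\nabla W_i+{\bf b}_i)\cdot\Big(\zeta^2\Psi\nabla W_i+\zeta^2\Psi'W_i\nabla|W|+2\zeta\Psi W_i\nabla\zeta\Big)\\
=\int_\Gamma\rho\,\zeta^2\Psi\,W\cdot\partial_\bn\bu-\sum_i\int\zeta^2\Psi W_ig_i .
\end{multline*}
All integrands vanish almost everywhere outside $G_j$. By \eqref{bdry}, the right side is at most $CS^2\ell y_j$. On the left we use the Cauchy--Schwarz inequality for $\mathsf A$, the first bound in \eqref{aniso}, and $\sum_iW_i\nabla W_i=|W|\nabla|W|$. The three integrands are bounded below, respectively, by
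\[
\tfrac12\zeta^2\Psi\mathcal H-CS^2,\qquad -C\Psi'|W|S^2\ge-C2^jS^2,\qquad -\tfrac14\zeta^2\Psi\mathcal H-C4^jS^2 .
\]
Consequently
\begin{equation}\label{cacc}
\frac1\ell\int\zeta^2\Psi\,\mathcal H\le C4^jS^2y_j .
\end{equation}

\emph{Step 3: truncation of the speed.} Define a locally Lipschitz field by
\[
\tilde\bu=\bu\ \text{ where }v\ge\delta_j,\qquad \tilde\bu=\big(q_{cr}(\phi)-\delta_j\big)\frac{\bu}{|\bu|}\ \text{ where }v<\delta_j .
\]
Then $|\tilde\bu-\bu|\le\delta_j$. We claim that
\begin{equation}\label{trunc}
\sum_i|\nabla\tilde u_i|_\ell^2\le C2^j\mathcal H+CS^2\quad\text{a.e.}
\end{equation}
Where $v\ge\delta_j$, this follows from \eqref{aniso}. Where $v<\delta_j$, we have $|\bu|\ge C^{-1}$. Let $\mathsf P$ be the orthogonal projection onto $\bu^\perp$. Then $\mathsf A\ge\rho\mathsf P$. Since the flow is irrotational, $\nabla u_i=\partial_i\bu$, and so
\[
\mathcal H\ge\rho\sum_i|\mathsf P\,\partial_i\bu|^2=\rho|\bu|^2\Big|\nabla\frac{\bu}{|\bu|}\Big|^2 .
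\]
Together with $|\nabla\phi|\le CS$, this proves \eqref{trunc}.

\emph{Step 4: iteration.} Let $\psi_j=\zeta\,(|\tilde\bu-\bar qZ|-s_j-2\delta_j)_+$. Then $0\le\psi_j\le CS$, and $\psi_j\ge\delta_j$ on $G_{j+1}$. The set $\{\psi_j>0\}$ lies in $G_j$, and $\Psi=1$ on it. By \eqref{cacc} and \eqref{trunc},
\begin{equation}\label{H1}
\frac1\ell\int\big(|\nabla\psi_j|_\ell^2+\psi_j^2\big)\le C8^jS^2y_j .
\end{equation}
Use the coordinates $(x',(x_3-t)/\ell)$. Since $\ell\le C$, the image of $\Omega_{t,\ell}$ is uniformly bi-Lipschitz to $D\times(-1,1)$, and the left side of \eqref{H1} is $\|\psi_j\|_{H^1}^2$. The Sobolev and trace inequalities there give
\[
\|\psi_j\|_{L^4(\mathfrak m)}^2\le C\|\psi_j\|_{H^1}^2,\qquad \|\psi_0\|_{L^2(\mathfrak m)}^2\le C\|\psi_0\|_{L^2}\|\psi_0\|_{H^1}.
\]
The first inequality yields $y_{j+1}\le C2^{10j}y_j^2$. On $G_0$ we have $|\nabla w|\ge S/16$, and hence $E\ge C^{-1}\ell^2S^2$. By Lemma \ref{energy}, the volume of $G_0$ is at most $C\ell/L$. Thus $\|\psi_0\|_{L^2}\le CSL^{-1/2}$, and the second inequality yields $y_1\le CL^{-1/2}$.

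For large $L$, induction now gives $y_j\le2^{-10(j-1)}y_1$. Therefore $|W|\le S/4$ in $\Omega_{t,\ell/2}$, which proves the lemma.
\end{proof}

\subsection{$L^\infty$-estimate when the limit force is not zero and $S$ is small}

\begin{lemma}\label{bern}
Suppose that $\bar\phi$ is not constant on $D$. There are $S_*>0$ and $L_*$ such that, if $S\le S_*$ and \eqref{H} holds with $L\ge L_*$, then $|\nabla w|\le S/2$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
Here $\ell^2\ge q_+-q_->0$. Choose a disk $D_0\Subset D$, with center $x_0'$, on which $q_{cr}(\bar\phi)\ge(q_++q_-)/2$. Then $k\ge C^{-1}$ on $D_0$. Let ${\bf1}$ be the indicator function of $D_0\times\mathbb R$, and let $\lambda_1$ denote a small positive constant.

\emph{Step 1: the linear operator.} Put $\mathsf B=c^2{\rm Id}-\bu\otimes\bu\ge0$, and write $c^2=\mathcal G(\phi-|\bu|^2/2)$ with $\mathcal G$ smooth. The equation is $\mathsf B:\nabla^2\varphi+\bu\cdot\nabla\phi=0$. Define
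\[
\mathcal L=\mathsf B:\nabla^2+{\bf b}\cdot\nabla,\qquad {\bf b}=\nabla\phi-\mathcal G'\Delta\varphi\,\bu-2(\nabla^2\varphi)\bu .
\]
Differentiation gives $\mathcal Lu_i=-\mathcal G'\Delta\varphi\,\partial_i\phi-\bu\cdot\nabla\partial_i\phi$. Also $\mathcal Lw={\bf b}\cdot\nabla w-\bu\cdot\nabla\phi$. Let $H=|\nabla^2\varphi|$. Since $\partial_3\bar\phi=0$, we have
\begin{equation}\label{Lu}
\begin{gathered}
|{\bf b}-\nabla\bar\phi|+|\mathcal Lu_1|+|\mathcal Lu_2|\le C(H+S),\\
|\mathcal Lu_3|+|\mathcal LZ|\le C\omega(1+H),\qquad |\mathcal Lw|\le CS(1+H).
\end{gathered}
\end{equation}
With $\bar c=c(\bar qe_3,\bar\phi)$, one has $\mathsf B={\rm diag}(\bar c^2,\bar c^2,\bar c^2-\bar q^2)+O(S)$. Hence
\begin{equation}\label{Bell}
\mathsf B\eta\cdot\eta\ge\lambda_1\big(|\eta'|^2+{\bf1}\eta_3^2\big)-CS|\eta|^2 .
\end{equation}

\emph{Step 2: a barrier, and smallness of $w$.} Let
\[
\Theta=\tfrac1{100}e^{-\nu|x'-x_0'|^2}-\theta(x_3-t)^2 .
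\]
Fix $\nu$ so large that $\bar c^2\Delta'+\nabla\bar\phi\cdot\nabla$, applied to the first term, has a positive lower bound outside $D_0$. The first term also has a negative radial derivative on $\partial D$. Then fix $\theta>0$ small, and define $R$ by $\theta R^2=10$. These choices do not depend on $\bar q$ or $S$. For large $L$ we have $L\ell\ge2R$, and after decreasing $\lambda_1$,
\begin{equation}\label{barrier}
\mathcal L\Theta\ge\lambda_1-C{\bf1}-C(H+S)\ \text{ in }\Omega_{t,R},\qquad \partial_\bn\Theta\le-\lambda_1\ \text{ on }\Gamma_{t,R}.
\end{equation}

Let $g(s)$ be the mean of $w$ over $D_0\times\{s\}$, normalized by $g(t)=0$. Then
\[
\|w-g\|_{L^2(\Sigma_s)}^2+|g'(s)|^2\le C\int_{\Sigma_s}E\,dx' .
\]
So Lemma \ref{energy} gives $\|w\|^2_{L^2(\Omega_{t,R})}\le CS^2/L$. As $|\nabla w|\le S$, interpolation gives $|w|\le CSL^{-1/5}$ in $\Omega_{t,R}$. Given a large number $N$, we can therefore choose $S_*$ and $L_*$ so that
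\begin{equation}\label{small}
S\le N^{-2},\qquad \omega\le S/N,\qquad |w|\le S/N^2\ \text{ in }\Omega_{t,R}.
\end{equation}
The constants below do not depend on $N$.

\emph{Step 3: the maximum principle.} Suppose that $|\nabla w|>S/2$ at a point of $\Sigma_t$. Choose the sign so that $\pm\partial_3w\ge0$ at this point, and put
\[
Y=\bu-(\bar q\mp2S)Z,\qquad P=|Y|^2-4S^2+Nw^2+S^2\Theta .
\]
Then $S\le|Y_3|\le|Y|\le4S$, $|Y'|\le|\nabla'w|+C\omega$, and
\[
|Y|^2-4S^2=|\nabla w|^2\pm4S\partial_3w+O(\omega S).
\]
Let $\hat x$ be a maximum point of $P$ in the closure of $\Omega_{t,R}$. For large $N$ we have $P(\hat x)>S^2/5$, while everywhere
\[
P\le5S|\nabla w|+S^2\big(\tfrac1{50}-\theta(x_3-t)^2\big).
\]
It follows that $|\hat x_3-t|<R$ and $|\nabla w(\hat x)|\ge S/50$. On $\Gamma$, \eqref{bdry}, \eqref{barrier} and \eqref{small} give $\partial_\bn P\le(C/N-\lambda_1)S^2<0$. So $\hat x$ is an interior point, and $\nabla P=0$, $\mathcal LP\le0$ there.

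Let $H_1=|\nabla'\bu|$. This controls every second derivative of $\varphi$ except $\partial_3^2\varphi$. Since $|Y_3|\ge S$, the equation $\partial_3P=0$ gives $|\partial_3^2\varphi|\le C(H_1+S)$. Thus
\begin{equation}\label{fullH}
H\le C(H_1+S)\quad\text{at }\hat x .
\end{equation}
By \eqref{Lu}, \eqref{Bell} and \eqref{small},
\begin{align*}
\mathcal L|Y|^2&\ge\lambda_1H_1^2-CSH^2-C(|\nabla'w|+\omega)(H+S),\\
\mathcal L(Nw^2)&\ge2\lambda_1N\big(|\nabla'w|^2+{\bf1}|\partial_3w|^2\big)-CNS^3-CS^2(1+H)/N .
\end{align*}
Add $S^2$ times \eqref{barrier}, and use
\[
C|\nabla'w|(H+S)\le\lambda_1N|\nabla'w|^2+C(H^2+S^2)/N .
\]
By \eqref{small}, all the other negative terms except $-C{\bf1}S^2$ are also bounded by $C(H^2+S^2)/N$. With \eqref{fullH}, we obtain at $\hat x$
\[
0\ge\mathcal LP\ge\Big(\lambda_1-\frac CN\Big)(H_1^2+S^2)+{\bf1}\Big(\frac{\lambda_1N}{2500}-C\Big)S^2 .
\]
This is impossible for large $N$.
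\end{proof}

\subsection{Proofs of Proposition \ref{local} and Theorem \ref{thm2}}
If $\bar\phi$ is constant, use Lemma \ref{DG} with $\Lambda=0$. Otherwise use Lemma \ref{bern} for $S\le S_*$, and Lemma \ref{DG} with $\Lambda=\|\nabla\bar\phi\|_{C^1}/S_*$ for $S>S_*$. In both cases there is a single $L$ such that, for every $S\in(0,S_0]$, \eqref{H} implies $|\nabla w|\le S/2$ on $\Sigma_t$.

Put $S_j=2^{-j}S_0$ and $\ell_j=\sqrt{\kappa+S_j}$. Suppose that $|\nabla w|\le S_j$ in $\Omega_{t,R'}$ with $R'\le R$, and that $\omega\le L^{-3}\ell_j^2S_j$. Applying the above on each cross section gives $|\nabla w|\le S_{j+1}$ in $\Omega_{t,R'-L\ell_j}$. Take $R_0=9L\sqrt{S_0}$, and let $J\ge0$ be the first index for which
\begin{equation}\label{stop}
(\kappa+S_J)S_J<L^3\omega\qquad\text{or}\qquad (J+1)\sqrt\kappa>\frac R{2L}.
\end{equation}
Then
\[
L\sum_{j<J}\ell_j\le LJ\sqrt\kappa+4L\sqrt{S_0}<R ,
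\]
so the first $J$ steps can be carried out, and $|\nabla w|\le S_J$ on $\Sigma_t$. The first alternative in \eqref{stop} gives $S_J\le C\min\{\omega/\kappa,\sqrt\omega\}\le C\omega/(\kappa+\sqrt\omega)$. The second gives $S_J\le Ce^{-\mu R/\sqrt\kappa}$. If there is no such $J$, all steps can be carried out and $\nabla w=0$ on $\Sigma_t$. This proves Proposition \ref{local}.

In Theorem \ref{thm2}, $\bar q$ exists and is unique by Lemma \ref{limit} and the strict monotonicity of $\bar m$. Proposition \ref{local} with $R=t/2$ gives \eqref{main}. \qed

\section{Flows That Are Sonic at Infinity}\label{sec4}

This section proves Theorem \ref{thm3}. Write $f(t)=1+(N^2+t^2)^{-a/2}$ with $N\ge2$, and put $q_c=q_{cr}(0)$ and $j(s)=A_3(se_3,0)$. Then $m_c=\pi j(q_c)$.

\subsection{An a priori bound on the speed}
Let $\bu$ be a smooth flow with $M\le1$. By Lemma \ref{limit}, $m\le m_c$. Fix $t\in\mathbb R$, define $q_t\in(0,q_c)$ by $\pi f(t)^2j(q_t)=m$, and put $\kappa_t=q_c-q_t$. By \eqref{mono2}, $j(q_c)-j(q_t)\le C\kappa_t^2$. Hence
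\begin{equation}\label{gap}
(m_c-m)+(f(t)-1)\le C\kappa_t^2 .
\end{equation}
The field $\bu(te_3+f(t)y)$ is a flow with mass flux $\bar m(q_t)$ in the nozzle of radius $f(t+f(t)y_3)/f(t)$. The first three derivatives of $f$ are bounded by $C(f-1)/N$, and $f(s)-1\le C_R(f(t)-1)$ for $|s-t|\le2R$. So, by \eqref{gap}, the rescaled data have size $C_R\kappa_t^2/N$ for $|y_3|<R$. Proposition \ref{local} and the inequality $e^{-x}\le x^{-2}$ give
\[
\sup_{\Sigma_t}|\bu-q_te_3|\le\Big(\frac{C_R}N+\frac C{R^2}\Big)\kappa_t\le\frac{\kappa_t}2,
\]
if first $R$ and then $N$ are chosen large, independently of $t$ and $m$. Therefore
\begin{equation}\label{speed}
|\bu|\le q_c-C^{-1}\sqrt{(m_c-m)+(f(x_3)-1)}\quad\text{in }\overline\Omega .
\end{equation}

\subsection{Existence}
We use the following result of Du, Xin and Yan \cite[Theorem 1.1(ii)]{DXY}; see also \cite[Theorem 1]{MX}. Suppose that a nozzle is mapped onto $\cC$ by a diffeomorphism that preserves $x_3$ and is bounded in $C^{2,\alpha}$ together with its inverse. Then there is $\hat m>0$ such that a uniformly subsonic flow without force exists for each $m\in[0,\hat m)$. Moreover, $\sup|\bu|$ ranges over $[0,q_c)$ as $m$ ranges over $[0,\hat m)$.

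In our nozzle these flows are smooth up to the wall. So $\hat m\le m_c$, and \eqref{speed} excludes $\hat m<m_c$. This gives the flows for $m<m_c$. As $m\uparrow m_c$, \eqref{speed} keeps the equation uniformly elliptic on each bounded part of $\overline\Omega$. The H\"older gradient estimate for quasilinear conormal problems \cite{Lie1} and Schauder estimates then bound $\bu$ locally in every $C^k$. A subsequence converges to a smooth flow with mass flux $m_c$. It satisfies \eqref{speed}, so $M<1$ in $\overline\Omega$.

\subsection{The convergence rate}
The upper bound in \eqref{twosided} follows from Theorem \ref{thm2}, since $\omega(t)\le Ct^{-a}$ and $\kappa\le q_c$. For the lower bound we use conservation of mass, as in \cite[Remark 2]{MX}. Let $S=\sup_{\Sigma_t}|\bu-\bar qe_3|$. By \eqref{mono2},
\[
m\big(f(t)^2-1\big)=\int_{\Sigma_t}\big(j(\bar q)-A_3(\bu,0)\big)dx'\le C(\kappa+S)S .
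\]
For $m\ge m_c/2$ and $t\ge N$ this gives $t^{-a}\le C(\kappa+S)S$. If $S\le t^{-a/2}$, the lower bound in \eqref{twosided} follows from this inequality. If $S>t^{-a/2}$, it holds trivially. The proof of Theorem \ref{thm3} is complete. \qed

\begin{thebibliography}{99}
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, 1958.
\bibitem{CF} M. Colombo and A. Figalli, Regularity results for very degenerate elliptic equations, \emph{J. Math. Pures Appl.} 101 (2014).
\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DXX} L. Du, C. Xie and Z. Xin, Steady subsonic ideal flows through an infinitely long nozzle with large vorticity, \emph{Comm. Math. Phys.} 328 (2014).
\bibitem{DXY} L. Du, Z. Xin and W. Yan, Subsonic flows in a multi-dimensional nozzle, \emph{Arch. Ration. Mech. Anal.} 201 (2011); arXiv:1101.3685.
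\bibitem{GW} X. Gu and T.-Y. Wang, On subsonic and subsonic-sonic flows in the infinity long nozzle with general conservatives force, \emph{Acta Math. Sci.} 37 (2017).
\bibitem{HWW} F. Huang, T. Wang and Y. Wang, On multi-dimensional sonic-subsonic flow, \emph{Acta Math. Sci.} 31 (2011); arXiv:1103.0078.
\bibitem{LWX} M. Li, T.-Y. Wang and W. Xiang, Low Mach number limit of steady Euler flows in multi-dimensional nozzles, arXiv:1901.01048.
\bibitem{Lie1} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).
\bibitem{Lie2} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.
\bibitem{MW} L. Ma and T.-Y. Wang, On the convergence rates of multi-dimensional subsonic irrotational flows in unbounded domains, arXiv:2304.03568.
\bibitem{MWX} L. Ma, T.-Y. Wang and C. Xie, Low Mach number limit and far field convergence rates of potential flows in multi-dimensional nozzles with an obstacle inside, arXiv:2003.11724. Published under a slightly different title in \emph{SIAM J. Math. Anal.} 55 (2023). Statements are quoted from the arXiv version.
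\bibitem{MX} L. Ma and C. Xie, Existence and optimal convergence rates of multi-dimensional subsonic potential flows through an infinitely long nozzle with an obstacle inside, \emph{J. Math. Phys.} 61 (2020); arXiv:2003.11721.
\bibitem{OY} O. A. Oleinik and G. A. Yosifian, On the behavior at infinity of solutions of second order elliptic equations in domains with noncompact boundary, \emph{Math. USSR Sb.} 40 (1981).
\bibitem{WX} C. Wang and Z. Xin, Regular subsonic-sonic flows in general nozzles, \emph{Adv. Math.} 380 (2021).
\bibitem{XX} C. Xie and Z. Xin, Global subsonic and subsonic-sonic flows through infinitely long nozzles, \emph{Indiana Univ. Math. J.} 56 (2007).
\end{thebibliography}
\end{document}
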